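# A short proof that strip deformations parameterize the admissible cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danciger, Guéritaud and Kassel proved that infinitesimal strip deformations identify the complex of filling arc systems of a convex cocompact hyperbolic surface with its projectivized admissible cone. We give a short, self-contained proof in the same generality. A maximum principle shows directly that the strip map is globally injective. This replaces the stratum-by-stratum proof that it is a local homeomorphism, as well as the covering argument. The Harer–Penner theorem, an input of the original proof, becomes a corollary.

## 1. Introduction

### The theorem

Let $S=\Gamma\backslash\mathbb H$ be a noncompact convex cocompact hyperbolic surface, orientable or not, with Euler characteristic $\chi<0$. Let $\mathfrak g$ be the space of Killing fields on the hyperbolic plane $\mathbb H$. The infinitesimal deformations of $S$ form the space $V=H^1(\Gamma,\mathfrak g)$, of dimension $3|\chi|$. For $\gamma\ne1$ in $\Gamma$, let $\lambda_\gamma$ be the translation length of $\gamma$ and $d\lambda_\gamma\in V^*$ its differential. The *positive admissible cone* is
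$$V_+=\{u\in V:\mu(u)>0\},\qquad\text{where}\quad \mu(u)=\inf_{\gamma\neq1}\frac{d\lambda_\gamma(u)}{\lambda_\gamma}.$$
By Goldman–Labourie–Margulis [GLM], the set $V_+\cup-V_+$ parameterizes the Margulis spacetimes with linear holonomy $\Gamma$.

An *arc* is a nontrivial isotopy class of embedded lines in $S$ with both ends exiting in funnels. For each arc $\alpha$, fix a geodesic representative, a point on it (the *waist*), and a *width* $m_\alpha>0$. As in [DGK, §2], the only requirement is that the representatives intersect minimally: their lifts have the least possible intersection numbers in $\mathbb H\cup\partial\mathbb H$.

Cut $S$ along $\alpha$ and insert a hyperbolic strip whose narrowest cross-section has length $tm_\alpha$ and joins the two copies of the waist. The derivative at $t=0$ is the *infinitesimal strip deformation* $f(\alpha)\in V$.

A *weighted system* is a nonnegative function $x$ on the set of arcs whose support consists of pairwise disjoint arcs. It *fills* if its support cuts $S$ into discs. Put
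$$f(x)=\sum_\alpha x(\alpha)f(\alpha).$$
The weighted systems of total weight $1$ form the arc complex. Let $X$ be the subset of those that fill.

**Theorem** (Danciger–Guéritaud–Kassel [DGK, Theorem 1.5]). *For every choice of minimally intersecting representatives, waists and widths, the map $x\mapsto[f(x)]$ is a homeomorphism from $X$ onto $\mathbb P(V_+)$.*

This is the main theorem of [DGK], from which they deduce the Crooked Plane Conjecture for convex cocompact linear holonomy. Their separate theorem on non-infinitesimal strip deformations is not treated here.

### Previous work

Strip deformations and their lengthening property are due to Thurston [T]; see also Papadopoulos–Théret [PT]. The proof in [DGK, §§2–5] shows that the map is a covering. Its ingredients are:

1. the theorem of Harer [H] and Penner [Pe] that $X$ is an open ball;
2. linear independence of the vectors $f(\alpha)$ over each triangulation;
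3. an explicit linear relation across a diagonal flip, found for special representatives and waists, whose relevant signs are carried to the general case by deforming these choices;
4. a winding number argument around cells of codimension two, followed by an induction on links;
5. properness, proved using a normalization of the widths, uniform estimates on angles and strip widths, and limits of arcs to geodesic laminations.

Panda [P1, P2] adapted this approach to surfaces with decorated spikes. Guéritaud [G] and Guéritaud–Panda [GP] obtained finer results for small surfaces and for finite arc complexes. To my knowledge, the proof in [DGK] is the only previous proof of the general theorem.

### What is new

The new contribution is the proof. It rests on two propositions.

**Proposition A.** *The map $f$ is injective on the set of all weighted systems, filling or not.*

For a triangulation $\Delta$, let $\sigma_\Delta$ be the closed convex cone generated by the $f(\alpha)$ with $\alpha\in\Delta$.

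**Proposition B.** *Every point of $V_+$ has a neighbourhood that meets only finitely many of the cones $\sigma_\Delta$.*

Proposition A is the main simplification, and it is stronger than the injectivity asserted in the Theorem. We borrow from [DGK] the use of piecewise Killing fields, and the idea of examining an edge with maximal longitudinal motion, which they use for item 2. The new observation is that, if this motion is measured at the *ends* of the edges, one can compare two arbitrary systems however they cross. Item 2 is then a special case, and items 1, 3 and 4 are not needed.

Proposition B replaces item 5. As in [DGK], long arcs produce closed geodesics that are lengthened slowly. We show that the length derivatives of these geodesics stay *bounded*, by a compactness argument that needs no normalization, small-angle estimate or lamination.

Only standard facts about hyperbolic geometry and arcs on surfaces are assumed. No result of [DGK] is used.

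## 2. Preliminaries

### Edges and gaps

Let $\Lambda\subset\partial\mathbb H$ be the limit set of $\Gamma$, and let $\Omega\subset\mathbb H$ be its convex hull. A *gap* is a component of $\partial\mathbb H\setminus\Lambda$. An *edge* is a lift to $\mathbb H$ of the chosen representative of an arc. If $e$ is a lift of $\alpha$, write $x(e)=x(\alpha)$ and $m_e=m_\alpha$.

The group $\Gamma$ acts properly and cocompactly on the union of $\mathbb H$ and the gaps. Hence the closures of the edges of finitely many arcs form a locally finite family in that union. We use three standard facts.

**(T1)** An edge joins two different gaps, and is determined by this pair of gaps.

**(T2)** Distinct edges ending in a common gap have disjoint closures in $\mathbb H\cup\partial\mathbb H$. This holds for the representatives orthogonal to $\partial\Omega$, hence for ours by minimal intersection.

**(T3)** Every family of disjoint arcs extends to a *triangulation* $\Delta$, which has $3|\chi|$ arcs. The edges of $\Delta$ cut $\mathbb H$ into *triangles*. Each triangle is bounded by three edges and three *ideal sides*, which are closed intervals in three different gaps. If $\Delta\setminus\{\alpha\}$ fills, then $\alpha$ is a diagonal of a quadrilateral, and replacing it by the other diagonal gives a different triangulation.

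### Speeds of Killing fields

The tangential component of a Killing field $v$ along an oriented geodesic $\ell$ is constant. We denote this signed number by $\ell(v)$ and call it the *speed* of $v$ along $\ell$.

In the upper half-plane, $v=(a_0+a_1z+a_2z^2)\,\partial_z$ with real coefficients. Let $\ell_t$ be the vertical geodesic oriented from $\infty$ down to $t\in\mathbb R$. Let $s$ be the semicircle with centre $c$ and radius $r$, oriented from left to right. Evaluating $v$ at $t+i$ and at $c+ir$ gives
$$\ell_t(v)=-(a_1+2a_2t),\qquad s(v)=\frac{a_0+a_1c+a_2(c^2-r^2)}{r}.\tag{1}$$

**Lemma 1.** *Let $e_1,e_2$ be semicircles with centres $c_1,c_2$ and radii $r_1,r_2$, where $c_1+r_1<c_2-r_2$. Orient both towards the open interval between them. There are a point $t$ of this interval and numbers $\kappa_1,\kappa_2>0$ with $\kappa_1+\kappa_2<1$ such that*
$$\ell_t(v)=\kappa_1\,e_1(v)+\kappa_2\,e_2(v)\qquad\text{for all }v\in\mathfrak g.$$

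*Proof.* Each of the two functions $(t-c_i)^2-r_i^2$ vanishes at one end of the interval, where the other is positive. So they agree at some interior point $t$. There,
$$(c_2^2-r_2^2)-(c_1^2-r_1^2)=2t(c_2-c_1).$$
By (1), $r_1e_1(v)+r_2e_2(v)=-(c_2-c_1)(a_1+2a_2t)$. Take $\kappa_i=r_i/(c_2-c_1)$. ∎

### Strip deformations as piecewise Killing fields

For a transversely oriented edge $e$, let $\psi_e\in\mathfrak g$ be the infinitesimal translation of speed $m_e$, in the positive direction, along the perpendicular to $e$ through the lifted waist. At every point of $e$, this field is normal to $e$ and points to the positive side. Its norm at any point of $\mathbb H$ is $m_e$ times the hyperbolic cosine of the distance to its axis. Hence
$$|\psi_e(p)|\le \exp\big(d(p,q)\big)\,|\psi_e(q)|\qquad\text{for all }p,q\in\mathbb H.\tag{2}$$
If $e=\ell_0$, with waist $i$ and transverse orientation to the right, then $\psi_e=\frac{m_e}{2}(1-z^2)\,\partial_z$, so
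$$\ell_t(\psi_e)=m_e\,t.\tag{3}$$

Fix a point $o\in\mathbb H$ lying on no edge. For a weighted system $x$ and a point $p$ off its edges, put
$$\varphi_x(p)=\sum_e x(e)\,\psi_e\in\mathfrak g.$$
The sum is over the edges separating $o$ from $p$, transversely oriented towards $p$. Thus $\varphi_x$ is locally constant and jumps by $x(e)\psi_e$ across $e$. The jumps are $\Gamma$-equivariant, so
$$\varphi_x(\gamma p)=\gamma\cdot\varphi_x(p)+u_x(\gamma),\qquad\text{where } u_x(\gamma)=\varphi_x(\gamma o).\tag{4}$$

The cocycle $u_x$ represents $f(x)$. Indeed, let $e_1,\dots,e_k$ be the edges of $x$ crossed in order from $o$ to $\gamma o$. Inserting the strips changes the holonomy of $\gamma$ to
$$\exp\big(t\,x(e_1)\psi_{e_1}\big)\cdots\exp\big(t\,x(e_k)\psi_{e_k}\big)\,\gamma,$$
and differentiating at $t=0$ gives $u_x(\gamma)$.

The field $\psi_e$ has speed zero along $e$, and positive speed along any geodesic crossing $e$ in the positive direction. This gives the basic monotonicity property.

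**(M)** *Along any oriented geodesic $\ell$, the step function $p\mapsto\ell(\varphi_x(p))$ is nondecreasing. It is constant if $\ell$ crosses no edge of $x$.*

Here and below, "crosses" means "crosses transversally". The function in (M) is also well defined when $\ell$ is an edge of $x$, because the values of $\varphi_x$ on its two sides have the same speed along it.

## 3. Injectivity: proof of Proposition A

Suppose that $f(x)=f(y)$ and $x\neq y$. Choose triangulations $\Delta_x$ and $\Delta_y$ containing the supports of $x$ and $y$, and let $E$ be the set of edges of $\Delta_x\cup\Delta_y$. By (T2), no two edges of $E$ share an endpoint.

Since $u_x-u_y$ is a coboundary, (4) gives a constant $w\in\mathfrak g$ such that
$$\varphi=\varphi_x-\varphi_y+w$$
satisfies $\varphi(\gamma p)=\gamma\cdot\varphi(p)$.

An oriented geodesic $\ell$ with both endpoints in gaps crosses finitely many edges of $E$. Let $\operatorname{in}(\ell)$ and $\operatorname{out}(\ell)$ be the first and last values of $\ell(\varphi(p))$ as $p$ runs along $\ell$. By (M),
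$$\begin{aligned}\operatorname{in}(\ell)&\ge\operatorname{out}(\ell)&&\text{if $\ell$ crosses no edge of }\Delta_x,\\ \operatorname{in}(\ell)&\le\operatorname{out}(\ell)&&\text{if $\ell$ crosses no edge of }\Delta_y.\end{aligned}\tag{5}$$

**Step 1: an extremal edge.** By $\Gamma$-invariance, the numbers $|\operatorname{in}(e)|$ and $|\operatorname{out}(e)|$ take finitely many values as $e$ ranges over $E$. Let $M$ be the largest, and choose an edge $e$ attaining it. If $M=0$, every edge of $E$ attains it, and we choose one with $x(e)\ne y(e)$.

Exchanging $x$ and $y$ replaces $\varphi$ by $-\varphi$ and preserves $M$. So we may assume that $e$ is an edge of $\Delta_x$ and that
$$\delta:=x(e)-y(e)\ge0.$$
Orient $e$ so that $\operatorname{in}(e)$ or $\operatorname{out}(e)$ equals $M$. By (5) and maximality, $\operatorname{in}(e)=M$.

Choose upper half-plane coordinates in which $e=\ell_0$, with waist $i$. Near $\infty$, the function $\varphi$ equals some $v\in\mathfrak g$ on the left of $e$, and $v+\delta\psi_e$ on the right. By (3), the initial speed of $\varphi$ along $\ell_t$ is
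$$h(t)=\ell_t(v)+\delta\, m_e\max(t,0).$$
The first term is affine in $t$, by (1). Thus $h$ is convex and $h(0)=M$. If $\delta>0$, then $h$ has a corner at $0$.

We will find $t_-<0<t_+$ and $\kappa\in(0,1)$ such that
$$h(t_-)\le\kappa M\qquad\text{and}\qquad h(t_+)\le\kappa M.\tag{6}$$
This is a contradiction. Indeed, convexity gives $M\le\kappa M$, so $M=0$. Then $\delta>0$ by the choice of $e$, and the corner gives $0=h(0)<\max\big(h(t_-),h(t_+)\big)\le0$.

By left–right symmetry, it suffices to find $t_+$.

**Step 2: an ideal side to the right of $e$.** Let $T$ be the triangle of $\Delta_y$ containing the points near $\infty$ on the right of $e$. We claim that $T$ has an ideal side $J\subset(0,+\infty)$ lying between two semicircular sides of $T$.

If $e$ is a side of $T$, take the ideal side opposite to it.

Otherwise, $T$ is the region above three side-by-side semicircles $s_1,s_2,s_3$, numbered from left to right. Both $s_1$ and $s_3$ end in the gap containing $\infty$, so by (T2) the edge $e$ meets neither. By (T1), the endpoint $0$ of $e$ lies in no ideal side of $T$: otherwise $e$ would join a gap to itself, or join the same two gaps as $s_1$ or $s_3$. Hence $0$ lies under $s_2$, and we take for $J$ the ideal side between $s_2$ and $s_3$.

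**Step 3: a slower vertical geodesic.** Finitely many edges of $E$ end in $J$. They are all semicircles, since only $e$ ends at $\infty$. Order them from left to right by their endpoints in $J$.

The first and the last are sides of $T$. The first extends to the left of its endpoint in $J$, and the last extends to the right. So there are two consecutive edges $e_1,e_2$ such that $e_1$ extends to the left and $e_2$ to the right. Orient both towards $J$.

No edge of $E$ ends in the open interval between $e_1$ and $e_2$. Near this interval, $\varphi$ is therefore a single Killing field $v'$, and
$$e_i(v')=\operatorname{out}(e_i)\le M\qquad(i=1,2).$$
Lemma 1 gives a point $t_+$ of the interval with
$$\operatorname{out}(\ell_{t_+})=\ell_{t_+}(v')\le(\kappa_1+\kappa_2)M.$$
The geodesic $\ell_{t_+}$ lies in $T$, so it crosses no edge of $\Delta_y$. By (5),
$$h(t_+)=\operatorname{in}(\ell_{t_+})\le\operatorname{out}(\ell_{t_+})\le(\kappa_1+\kappa_2)M.$$
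This proves (6), and hence Proposition A. ∎

**Corollary 2.** *For each triangulation $\Delta$, the vectors $f(\alpha)$, $\alpha\in\Delta$, form a basis of $V$. The cones $\sigma_\Delta$ have pairwise disjoint interiors.*

*Proof.* Splitting a nontrivial linear relation into its positive and negative parts would contradict Proposition A. There are $3|\chi|=\dim V$ vectors, so they form a basis. The interior of $\sigma_\Delta$ thus consists of the $f(x)$ for which $x$ has support exactly $\Delta$. Proposition A now gives the second assertion. ∎

## 4. Lengths and local finiteness

Let $A_\gamma$ be the oriented axis of $\gamma$. For any cocycle $u$,
$$d\lambda_\gamma(u)=A_\gamma(u(\gamma)),$$
a formula of Goldman–Margulis [GM]. To check it, diagonalize $\gamma$ in $\mathrm{PGL}_2(\mathbb R)$. To first order, only the diagonal part of $u(\gamma)$ changes the eigenvalues, and this part is an infinitesimal translation along $A_\gamma$ of speed $A_\gamma(u(\gamma))$.

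Since $A_\gamma(\gamma\cdot v)=A_\gamma(v)$, applying (4) with $p\in A_\gamma$ yields the sine formula of [DGK]:
$$d\lambda_\gamma(f(x))=\sum_e x(e)\,|A_\gamma(\psi_e)|.\tag{7}$$
The sum is over the edges crossing $A_\gamma$, modulo $\langle\gamma\rangle$. If $e$ crosses $A_\gamma$ at $q$ with angle $\theta$, then $|A_\gamma(\psi_e)|=|\psi_e(q)|\sin\theta$.

The next lemma is known [T, PT, GLM, DGK]. We include its proof.

**Lemma 3.** *The function $\mu$ is continuous, and $V_+$ is an open convex cone. Moreover, $f(x)\in V_+$ if and only if $x$ fills.*

*Proof.* Fix an arc $\alpha$. By cocompactness, a unit segment in $\Omega$ crosses boundedly many lifts $e$ of $\alpha$, and $|\psi_e|$ is bounded on $e\cap\Omega$. By (7), the ratio $d\lambda_\gamma(f(\alpha))/\lambda_\gamma$ is bounded independently of $\gamma$. The vectors $f(\alpha)$ span $V$, so the linear forms $d\lambda_\gamma/\lambda_\gamma$ form a bounded set. Their infimum $\mu$ is therefore continuous, concave and positively homogeneous. This proves the first assertion.

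Suppose $x$ does not fill. Then some component of the complement of its edges is invariant under an element $\gamma\ne1$. This component is convex, so its closure contains $A_\gamma$. By (7), $d\lambda_\gamma(f(x))=0$.

Suppose $x$ fills. Then the complementary components are finite-sided polygons whose ideal points lie in gaps. So every geodesic with both endpoints in $\Lambda$ crosses an edge of $x$. Crossing is an open condition, and the unit vectors tangent to these geodesics form a compact set modulo $\Gamma$. Hence there are $L,\varepsilon>0$ such that every segment of length $L$ of such a geodesic contains a crossing with $x(e)|\psi_e(q)|\sin\theta\ge\varepsilon$. Applying (7) to high powers of each $\gamma$ gives $\mu(f(x))\ge\varepsilon/L$. ∎

### Proof of Proposition B

Suppose the proposition fails at $u\in V_+$. Then there are distinct triangulations $\Delta_n$ and weighted systems $x_n$ supported in $\Delta_n$ with $f(x_n)\to u$. After passing to a subsequence, we can choose pairwise distinct arcs $\alpha_n\in\Delta_n$, possibly of weight zero.

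We will find $\gamma_n\in\Gamma$ such that $\lambda_{\gamma_n}\to\infty$ while $d\lambda_{\gamma_n}(f(x_n))$ stays bounded. By continuity of $\mu$, this gives $\mu(u)\le0$, a contradiction.

**Step 1: closing up the arcs.** For each gap $I$, push the boundary line of $\Omega$ facing $I$ a small fixed distance inwards. This gives a curve $b_I$ in the interior of $\Omega$, which meets every edge ending in $I$. The curves $b_I$ project to finitely many closed curves in $S$. So they are covered by the translates of a compact set $K\subset\operatorname{int}\Omega$, and only finitely many of them meet $K$.

Choose a lift $e_n$ of $\alpha_n$, joining gaps $I_n$ and $I_n'$, and an element $\gamma_n\in\Gamma$, such that $e_n$ meets $b_{I_n}$ in $K$ and meets $b_{I'_n}$ in $\gamma_nK$. There are finitely many possibilities for $I_n$ and for $\gamma_n^{-1}I_n'$. The edges $e_n$ are distinct, so by (T1) we may pass to a subsequence along which the $\gamma_n$ are distinct. We may also assume that $\gamma_n^{\pm1}o\to\xi^\pm\in\partial\mathbb H$.

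Choose $g\in\Gamma$ with $g^{-1}\xi^-\ne\xi^+$. Replace $\gamma_n$ by $\gamma_ng$, and $K$ by the convex hull of $K\cup g^{-1}K$. Now $\xi^-\ne\xi^+$, the set $K\subset\operatorname{int}\Omega$ is compact and connected, and $e_n$ still meets $K$ and $\gamma_nK$.

By the convergence property of discrete groups, $\gamma_n^{\pm1}\to\xi^\pm$ locally uniformly on $\partial\mathbb H\setminus\{\xi^\mp\}$. So the two fixed points of $\gamma_n$ tend to the distinct points $\xi^\pm$. The axes $A_{\gamma_n}$ therefore stay at bounded distance from $o$. Since $d(o,\gamma_no)\to\infty$, it follows that $\lambda_{\gamma_n}\to\infty$.

**Step 2: only edges meeting $K$ contribute.** Let $\tau_n$ be a segment of $e_n$ joining $K$ to $\gamma_nK$. The set
$$\bigcup_{k\in\mathbb Z}\gamma_n^k(K\cup\tau_n)$$
is connected and accumulates at both ends of $A_{\gamma_n}$. So it meets every edge that crosses $A_{\gamma_n}$.

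The only edge of $\Delta_n$ meeting $\tau_n$ is $e_n$, which also meets $K$. Hence every edge of $\Delta_n$ crossing $A_{\gamma_n}$ has a $\langle\gamma_n\rangle$-translate that meets $K$. By (7),
$$d\lambda_{\gamma_n}(f(x_n))\le\sum_{e\cap K\ne\emptyset}x_n(e)\,|A_{\gamma_n}(\psi_e)|.\tag{8}$$

**Step 3: their total contribution is bounded.** Since $K\subset\operatorname{int}\Omega$, a geodesic meeting $K$ has limit points strictly on each side. It therefore crosses the axis of some element of $\Gamma$, because the endpoint pairs of axes are dense in $\Lambda\times\Lambda$.

The set of geodesics meeting $K$ is compact. So there are $g_1,\dots,g_k\in\Gamma$, $R>0$ and $\theta_0\in(0,\pi/2)$ such that each of these geodesics crosses some $A_{g_j}$ within distance $R$ of $o$, at an angle in $[\theta_0,\pi/2]$. Enlarge $R$ so that each $A_{\gamma_n}$ contains a point $p_n$ within distance $R$ of $o$. Then replace the $g_j$ by powers so that $\lambda_{g_j}>2R$. Distinct edges crossing $A_{g_j}$ within distance $R$ of $o$ now give distinct terms of (7) for $g_j$.

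Let $e$ be an edge meeting $K$, and let $q\in A_{g_j}$ be such a crossing point. By (2),
$$|A_{\gamma_n}(\psi_e)|\le|\psi_e(p_n)|\le\exp(2R)\,|\psi_e(q)|\le\frac{\exp(2R)}{\sin\theta_0}\,|A_{g_j}(\psi_e)|.$$
Combining this with (8) and (7) gives
$$d\lambda_{\gamma_n}(f(x_n))\le\frac{\exp(2R)}{\sin\theta_0}\sum_{j=1}^k d\lambda_{g_j}(f(x_n)).$$
The right-hand side is bounded, because $f(x_n)\to u$. ∎

## 5. Proof of the Theorem

By Proposition A and Lemma 3, $f$ maps the filling weighted systems injectively into $V_+$. Its image is $Z\cap V_+$, where $Z=\bigcup_\Delta\sigma_\Delta$. By Proposition B, this image is closed in $V_+$.

**Surjectivity.** We use the familiar generic segment argument for polyhedral fans. Suppose $u_1\in V_+\setminus Z$. Together with $u_1$, each codimension-two face of each $\sigma_\Delta$ spans a proper subspace of $V$. There are countably many such subspaces. Choose a point $u_0$ outside all of them and in the interior of some $\sigma_\Delta$. Then the segment $[u_0,u_1]$ lies in $V_+$ and misses every face of codimension at least two.

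Let $u$ be the last point of this segment that lies in $Z$. It is not an interior point of $Z$, so it lies in the relative interior of a facet of some $\sigma_\Delta$. That is, $u=f(x)$ for a system $x$ whose support is exactly $\Delta\setminus\{\alpha\}$, for some $\alpha\in\Delta$.

By Lemma 3, $x$ fills. By (T3), its support lies in a second triangulation $\Delta'$. The cones $\sigma_\Delta$ and $\sigma_{\Delta'}$ share the facet containing $u$. By Corollary 2, they lie on opposite sides of it. Their union is thus a neighbourhood of $u$, a contradiction.

Hence $f$ is a bijection from the filling weighted systems onto $V_+$.

**Continuity.** By Proposition B, a filling system lies in only finitely many triangulations. So the arc complex is locally finite at each point of $X$. Since $f$ is linear on each cell, it is continuous on $X$.

The inverse of $f$ is the restriction of a linear map on each set $\sigma_\Delta\cap V_+$. These sets form a locally finite closed cover of $V_+$, so the inverse is continuous too.

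Finally, $f$ commutes with positive scaling, and $V_+\cap-V_+=\emptyset$. Dividing by positive scalars gives the homeomorphism $X\to\mathbb P(V_+)$. ∎

**Corollary** (Harer [H], Penner [Pe]). *The space $X$ is an open ball of dimension $3|\chi|-1$.*

*Proof.* For any $\gamma\ne1$, the space $\mathbb P(V_+)$ is homeomorphic to $V_+\cap\{d\lambda_\gamma=1\}$. This is a nonempty open convex subset of an affine hyperplane of $V$. ∎
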